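\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}
\thispagestyle{empty}

\centerline{\bf Modular classes and the von Neumann algebras of Lie groupoids}

\bigskip
\begin{center}
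Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
We prove that a real cocycle on a Lie groupoid generates an inner group of
automorphisms of the groupoid von Neumann algebra if and only if it has a
measurable Hamiltonian on the dual of the Lie algebroid. The only quantum
correction is an integrality condition along the central tori of the
isotropy groups. This gives the modular class of a morphism an
operator-algebraic meaning. It also shows that, for every Lie groupoid,
Poisson geometry decides whether the algebra is semifinite and whether it is
of type III. For exponential isotropy, the classical and quantum flows of
weights are isomorphic.

\section*{Introduction}

Weinstein \cite{W} presented the modular class of a Poisson manifold as the
counterpart of the modular group of a von Neumann algebra. When the Poisson
manifold is the dual $A^*$ of the Lie algebroid of a Lie groupoid $G$, both
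sides of the analogy are available, since the convolution algebra of $G$
quantizes $A^*$ \cite{LR}. The modular group of its weak closure $W^*(G)$ is
given by a cocycle which integrates the modular class of $A$ \cite{ELW}.
Kosmann-Schwarzbach, Laurent-Gengoux and Weinstein \cite{KLW} defined the
modular class $\Mod\Phi$ of an arbitrary Lie algebroid morphism, and the
first of their questions asks what this class means for the quantized
algebras.

The obvious guess, that the class vanishes exactly when the corresponding
automorphisms are inner, is false. By the theorem of Pukanszky \cite{P} and
Dixmier \cite{Di}, the modular group of every connected Lie group is inner,
whether or not the group is unimodular. On the other hand, disconnected Lie
groups can be of type III \cite{Su}, and the algebra of a foliation is
semifinite exactly when there is an invariant transverse measure in the
Lebesgue class \cite{Co}.

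In this paper we give a criterion which holds for all Lie groupoids, with no
assumption of regularity, properness or amenability. Let $A^*_\Z\subset A^*$
be the set of covectors which are integral on the maximal central torus of
the identity component of the isotropy group. It is the whole of $A^*$ when
these identity components are simply-connected. Our main result
(Theorem \ref{inner}) is the following.

\medskip
\noindent{\it A smooth cocycle $c:G\to\R$ generates an inner group of
automorphisms of $W^*(G)$ if and only if it has a measurable Hamiltonian on
$A^*_\Z$.}
\medskip

\noindent
For a morphism $\Phi:G\to G'$, it follows that $\Mod\Phi$ has a measurable
Hamiltonian if and only if the modular group of $G'$ pulls back to the
modular group of a weight on $W^*(G)$. When $G'$ is a point, this is a
criterion for semifiniteness.

The proof compares the center of $W^*(G)$ with the measurable Casimir
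functions on $A^*_\Z$. These two algebras are not isomorphic, even for
$SU(2)$, but we construct natural Markov operators between them in both
directions, and this suffices. The construction uses Mackey's normal subgroup
analysis \cite{Ma} in the form that is standard in the orbit method. The idea
of removing unipotent normal subgroups until a reductive group is left is
taken from Duflo's work on algebraic groups \cite{Du}. For a single
simply-connected solvable group, the center was described by Pukanszky
\cite{P}; see also \cite{DR}. The additional observation here is that, at the
reductive stage, automorphisms act isometrically on the parameters which are
subject to integrality conditions. These parameters can therefore be
averaged, and no classification of representations is needed.

In Section \ref{groupoids}, we define $A^*_\Z$ and express the center and the
Casimir functions in terms of the isotropy groups (Proposition
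\ref{centers}). Section \ref{groups} contains the construction of the Markov
operators (Theorem \ref{markov}). In Section \ref{cocycles}, we deduce the
main result.

Section \ref{morphisms} is concerned with modular classes. We interpret the
class of a morphism (Theorem \ref{morphism}), relate it to operator-valued
weights (Corollary \ref{ovw}), and compare the classical and quantum flows of
weights (Theorem \ref{type}). The examples of Section \ref{examples} show
that the integrality condition cannot be dropped, and that the two flows are
not isomorphic in general. Questions of measurability are collected in the
Appendix.

Some questions remain open.
\begin{enumerate}
\item We work with von Neumann algebras, and hence with integrable Lie
algebroids. What is the corresponding statement for the formal star products
of \cite{NW}, to which the question in \cite{KLW} refers?
\item Which additional classical data determine the flow of weights up to
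isomorphism when the isotropy is not exponential?
\item Do the higher characteristic classes of $A$ impose conditions on
$W^*(G)$?
\end{enumerate}

\noindent{\it Conventions.}
Manifolds are second countable, so Lie groups have countably many components.
The arrow space of a Lie groupoid need not be Hausdorff. Null sets on a
manifold are those of the Lebesgue class, and $L^2$ denotes the space of
square-integrable half-densities. All von Neumann algebras have separable
preduals; our reference for them is \cite{T}. A one-parameter group of
automorphisms is {\em inner} if it is implemented by a strongly continuous
one-parameter group of unitaries of the algebra. We denote by $K^0$ the
identity component of a Lie group $K$. We identify a unitary character $\psi$
of a connected abelian Lie group with the linear form $\ell$ such that
$\psi(\exp v)=e^{i\ell(v)}$. A Lie group is {\em exponential} if its
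exponential map is a diffeomorphism, and $1$-connected means connected and
simply-connected.

\section{Lie groupoids, their algebras and their duals}\label{groupoids}

Let $G$ be a Lie groupoid over $M$, with source $s$, target $t$ and Lie
algebroid $A$. We denote by $K_x$ the isotropy group at $x$, and by
$\fk_x\subset A_x$ its Lie algebra.

\subsection{The von Neumann algebra and its modular group}\label{vN}

Left translation by a local bisection of $G$ is a partial isometry of
$L^2(G)$. These operators generate a von Neumann algebra $W^*(G)$, which is
also the weak closure of the convolution algebra, and which contains the
multiplications by bounded functions of $t$. We denote its center by
$\cZ(G)$. A smooth cocycle $c:G\to\R$ defines a group of automorphisms of
$W^*(G)$,
$$
\sigma^c_a(w)=e^{iac}\,w\,e^{-iac},\qquad a\in\R .
$$

The groupoid acts on the line bundle
$|\wedge^{\rm top}A\otimes\wedge^{\rm top}T^*M|$. A positive section $\mu$ of
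this bundle determines a {\em modular cocycle} $c_G$, which is the logarithm
of the ratio of $g\cdot\mu_{s(g)}$ and $\mu_{t(g)}$. Its derivative
represents $\Mod A$, up to a sign convention \cite{ELW}. We shall use the
following two facts \cite{Ha} \cite{Co}.
\begin{itemize}
\item The commutant of $W^*(G)$ is generated by the right translations.
\item Restriction to the units followed by integration against $\mu$ defines
a normal faithful semifinite (n.f.s.) weight $\varphi_G$ on $W^*(G)$, the
{\em Plancherel weight}. Its modular group is $\sigma^{c_G}$. This fixes our
sign convention for $c_G$.
\end{itemize}

\subsection{The integral part of the dual}

We say that an arrow $g:x\to y$ {\em carries} $\xi\in A_x^*$ to
$\eta\in A_y^*$ if
$$
\eta|_{\fk_y}=\Ad_g^*(\xi|_{\fk_x}) .
$$
This means that the symplectic groupoid $T^*G$ has an arrow over $g$ from
$\xi$ to $\eta$ \cite{CDW}. The classes of the resulting equivalence relation
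are the {\em orbits} in $A^*$, and a union of orbits is called {\em
invariant}. When $G$ is source-connected, the orbits are the symplectic
leaves.

\begin{definition}
Let $T_x$ be the maximal torus of the center of $K_x^0$. The {\em integral
part} $A^*_\Z$ of $A^*$ is the set of all $\xi\in A_x^*$, $x\in M$, whose
restriction to the Lie algebra of $T_x$ is a character of $T_x$.
\end{definition}

The set $A^*_\Z$ is invariant, and each of its fibers is a countable union of
parallel affine spaces. We give it the measure class obtained by integrating
the Lebesgue classes of the fibers over $M$. We denote by $\cC(G)$ the
algebra of {\em measurable Casimir functions}, {\it i.e.}, of bounded Borel
functions on $A^*_\Z$ which are constant on orbits, modulo null functions.
For a Lie group $K$, it is $L^\infty(\fk^*_\Z)^K$.

\begin{definition}\label{hamiltonian}
A {\em Hamiltonian} for a cocycle $c$ on an invariant Borel set
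$Y\subset A^*_\Z$ is a Borel function $h:Y\to\R$ such that
\begin{equation}\label{cobound}
h(\eta)-h(\xi)=c(g)\quad\hbox{whenever $g$ carries $\xi\in Y$ to $\eta$.}
\end{equation}
We say that $c$ is {\em measurably Hamiltonian} if it has a Hamiltonian on a
conull set, and {\em nowhere Hamiltonian} if it has one only on null sets.
\end{definition}

Let $\alpha\in\Gamma(A^*)$ be the derivative of $c$. When $G$ is
source-connected, \eqref{cobound} says that $h$ is smooth along each
symplectic leaf in $Y$, and that its Hamiltonian vector field is, up to sign,
the vertical lift of $\alpha$. Both properties in the definition then depend
only on $A^*_\Z$ and on the class of $\alpha$ in $H^1(A)$.

\subsection{Reduction to the isotropy groups}

The following lemma is standard.

\begin{lemma}\label{strict}
Let $G$ act on a Borel bundle $Y\to M$, preserving a Borel family of measure
classes on the fibers, and let $c$ be a cocycle. A Borel function $h$ such
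that $h(gy)=h(y)+c(g)$ for almost all $(g,y)$ agrees almost everywhere with
one which satisfies this identity everywhere on an invariant conull set.
\end{lemma}

\begin{proof}
The set of those $y$ for which $g\mapsto h(gy)-c(g)$ is essentially constant
on the source fiber is Borel, conull and invariant. The essential value is
the required function.
\end{proof}

An arrow $g:x\to y$ induces an isomorphism from $K_x$ to $K_y$, and hence
isomorphisms $\cZ(K_x)\to\cZ(K_y)$ and $\cC(K_x)\to\cC(K_y)$. We call an
essentially bounded measurable section $z$ of either field {\em invariant} if
$z_{t(g)}=g\cdot z_{s(g)}$ for almost all $g$.

\begin{proposition}\label{centers}
The algebras $\cZ(G)$ and $\cC(G)$ are naturally isomorphic to the algebras
of invariant sections of the fields $x\mapsto\cZ(K_x)$ and
$x\mapsto\cC(K_x)$, respectively.
\end{proposition}

\begin{proof}
A function which is constant on orbits factors through the restriction maps
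$A_x^*\to\fk_x^*$. The second statement is therefore Lemma \ref{strict} with
$c=0$.

For the first, let $G^y_x$ be the set of arrows from $x$ to $y$. Each source
fiber is a principal bundle over an orbit. Hence the Lebesgue class of $G$
disintegrates along $(t,s)$ into the Lebesgue classes of the $G^y_x$, and
$L^2(G)$ is the direct integral of the spaces $L^2(G^y_x)$. A Borel section
of the isotropy groups acts on these spaces by left translation. The
resulting unitary commutes with all right translations, so it belongs to
$W^*(G)$. In the same way, its action on the right belongs to the commutant.

Let $z\in\cZ(G)$. It commutes with the functions of $t$ and of $s$, so it is
a direct integral of operators $z_{y,x}$. Using a sequence of Borel sections
which is dense in every isotropy group, we see that almost every $z_{y,x}$
commutes with $K_y\times K_x$. By the commutation theorem for groups,
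$z_{y,x}$ is the left action of an element $z'_{y,x}\in\cZ(K_y)$. It is also
the right action of an element $z''_{y,x}\in\cZ(K_x)$, and
$z'_{y,x}=g\cdot z''_{y,x}$ for $g\in G^y_x$.

Since $z$ commutes with the right translations, the function
$g\mapsto z'_{t(g),s(g)}$ is almost everywhere invariant under each of them.
Now $G$ is locally foliated by bisections, so Fubini's theorem shows that
this function is almost everywhere of the form $z'_{t(g)}$. Similarly, $z''$
depends only on the source. Thus $z'_{t(g)}=g\cdot z''_{s(g)}$ for almost all
$g$. Applying this to almost all pairs of arrows with a common source, we
find that the section $z'$ is invariant.

Conversely, an invariant section defines an operator which commutes with the
left and the right translations, and which is therefore central.
\end{proof}

\section{Casimir functions and centers}\label{groups}

\subsection{Markov operators and twisted groups}

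\begin{definition}
A {\em Markov operator} between abelian von Neumann algebras is a linear map
which is normal, positive, unital and faithful. A {\em Markov pair} between
two such algebras consists of a Markov operator in each direction.
\end{definition}

The two operators of a pair are not required to be multiplicative, or inverse
to each other. Markov pairs can be composed, and one can form their direct
integrals. We shall prove the following result.

\begin{theorem}\label{markov}
For every Lie groupoid $G$, there is a Markov pair between $\cZ(G)$ and
$\cC(G)$, natural under isomorphisms of Lie groupoids. If almost every
isotropy group is exponential, the two operators are mutually inverse
isomorphisms of algebras.
\end{theorem}

The proof is an induction, for which we need central extensions. A {\em
twisted group} is a Lie group $H$ with a distinguished central circle $\T$.
We set $\bar H=H/\T$. We denote by $L^2_1(H)$ the subspace of $L^2(H)$ on
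which left translation by $u\in\T$ is multiplication by $u$, by $W^*_1(H)$
the corresponding summand of $W^*(H)$, and by $\cZ_1(H)$ its center. Let
$\fh_1^*$ be the affine space of those linear forms on $\fh$ which restrict
to the identity character of $\T$, and let $\cC_1(H)=L^\infty(\fh_1^*)^H$.

\subsection{Abelian normal subgroups}

Let $V\supset\T$ be a closed connected abelian normal subgroup of a twisted
group $H$. Let $\hat V_1\subset\fv_1^*$ be the manifold of those characters
of $V$ which are the identity on $\T$. If $\psi\in\hat V_1$ has stabilizer
$H_\psi$, then
$$
H^\psi=H_\psi/\ker\psi
$$
is a twisted group, and its quotient by $\T$ is $H_\psi/V$. We set
$\fh^*_V=\{\xi\in\fh^*:\xi|_\fv\in\hat V_1\}$. When $V/\T$ is a vector group,
$\fh^*_V=\fh_1^*$.

\begin{lemma}\label{abelian}
The algebras $\cZ_1(H)$ and $L^\infty(\fh^*_V)^H$ are naturally isomorphic to
the algebras of $H$-invariant sections over $\hat V_1$ of the fields
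$\psi\mapsto\cZ_1(H^\psi)$ and $\psi\mapsto\cC_1(H^\psi)$, respectively.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the quotient of the action groupoid $H\ltimes\hat V_1$ by
the bundle of groups $\ker\psi$. It is a Lie groupoid with a central circle,
and its isotropy groups are the $H^\psi$. The Fourier transform
$$
\hat f(h,\psi)=\int_{V/\T}f(hv)\,\psi(v)\,dv
$$
identifies $L_1^2(H)$ with the weight one subspace of $L^2(\mathcal G)$. It
sends left translation by $h\in H$ to left translation by the constant
bisection $h$. For $v\in V$, this operator is multiplication by
$(h,\psi)\mapsto(h\psi)(v)$, and these functions generate the bounded
functions of the target. The constant bisections and the functions of the
target generate the convolution operators. Hence $W_1^*(H)$ is the weight one
summand of $W^*(\mathcal G)$, and the first statement follows from
Proposition \ref{centers}.

Let $\xi\in\fh^*$ restrict to $\ell=\psi$ on $\fv$. Since $\fv$ is an abelian
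ideal,
$$
\Ad^*_{\exp v}\xi=\xi-\ell([v,\cdot\,]),\qquad v\in\fv .
$$
The forms $\ell([v,\cdot\,])$ make up the annihilator of the Lie algebra
$\fh_\psi$ of $H_\psi$. Restriction to $\fh_\psi$ therefore identifies the
space of $V$-orbits over $\psi$ with the space of linear forms on $\fh_\psi$
which extend $\ell$. This is the affine dual of $H^\psi$. The second
statement now follows from Lemma \ref{strict}.
\end{proof}

\subsection{Heisenberg normal subgroups}

Let $N\supset\T$ be a closed normal subgroup of $H$ such that $N/\T$ is a
vector group on which the commutator form is nondegenerate. The group $N$
acts transitively on $\mathfrak n_1^*$, with stabilizer $\T$. Choose
$\ell\in\mathfrak n_1^*$, and let $H_\ell$ be its stabilizer. Then
$H=NH_\ell$ and $N\cap H_\ell=\T$.

The group $H_\ell$ acts on the symplectic vector space $E=\ker\ell$. Let
$\widetilde H_\ell\subset H_\ell\times Mp(E)$ be the pull-back of the
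metaplectic double cover, and let $\epsilon$ be the nontrivial element in the
kernel of $Mp(E)\to Sp(E)$. We define
$$
H^\ell=\widetilde H_\ell/\{1,(-1,\epsilon)\} .
$$
This is a twisted group with the same Lie algebra as $H_\ell$, and with the
same quotient by $\T$.

\begin{lemma}\label{heisenberg}
There are isomorphisms $\cZ_1(H)\simeq\cZ_1(H^\ell)$ and
$\cC_1(H)\simeq\cC_1(H^\ell)$, natural in $(H,N,\ell)$.
\end{lemma}

\begin{proof}
Multiplication identifies $L_1^2(H)$ with $L_1^2(N)\otimes L_1^2(H_\ell)$. By
the theorems of Stone--von Neumann and Shale--Weil \cite{Fo},
$L_1^2(N)=\mathcal H\otimes\overline{\mathcal H}$, the left translations by
$N$ generate $B(\mathcal H)\otimes1$, and $Sp(E)$ acts by
$\omega\otimes\bar\omega$, where $\omega$ is the metaplectic representation.
Thus $H_\ell$ acts on $L_1^2(H)$ by
$\omega\otimes\bar\omega\otimes\lambda$, where $\lambda$ is its left
representation on $L_1^2(H_\ell)$. It follows that
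$$
W_1^*(H)=B(\mathcal H)\ \bar\otimes\
(\bar\omega\otimes\lambda)(H^\ell)'' .
$$
The representation $\lambda$ is induced from $\T$. Therefore
$\bar\omega\otimes\lambda$ is a multiple of the representation of $H^\ell$
induced from the identity character of $\T$, and the second factor is
$W_1^*(H^\ell)$.

The affine space $\{\xi\in\fh_1^*:\xi|_{\mathfrak n}=\ell\}$ meets each
$N$-orbit once and transversally. Restriction identifies it
$H_\ell$-equivariantly with $(\fh_\ell)^*_1$. This gives the second
isomorphism.
\end{proof}

\subsection{The reductive case}

\begin{proposition}\label{reductive}
Let $H$ be a twisted group such that the Lie algebra of $\bar H$ is
reductive, and let its center $\mathfrak c$ be given an $H$-invariant inner
product. There is a Markov pair between $\cZ_1(H)$ and $\cC_1(H)$, natural
under the isomorphisms which preserve the inner product.
\end{proposition}

\begin{proof}
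The faithful normal conditional expectation $W_1^*(H)\to W_1^*(H^0)$
associated with the open subgroup $H^0$ maps $\cZ_1(H)$ onto its subalgebra
$\cZ_1(H^0)^H$. Together with the inclusion, it is a Markov pair. Moreover
$\cC_1(H)=\cC_1(H^0)^H$. A natural pair for $H^0$ is $H$-equivariant, so we
may assume that $H$ is connected.

Then $\fh=\mathfrak s\oplus\mathfrak r$ is a direct sum of ideals, where
$\mathfrak s$ is semisimple and $\mathfrak r$ is the inverse image of
$\mathfrak c$. Let $V$ be the identity component of the center of $H$. Let
$\mathfrak r'\subset\mathfrak r$ be the inverse image of the orthogonal
complement in $\mathfrak c$ of the Lie algebra of $V/\T$. It is a Heisenberg
algebra, possibly of dimension one. Choose a Cartan involution of
$\mathfrak s$, and a complement $E$ to the Lie algebra of $\T$ in
$\mathfrak r'$. We obtain a complement
$$
\mathfrak m=\mathfrak s\oplus E
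$$
to $\fv$ in $\fh$, with an inner product coming from the Killing form and
from $\mathfrak c$. The Cartan involutions are conjugate under the inner
automorphisms of $\mathfrak s$, and the complements $E$ are conjugate under
$\exp\mathfrak r'$. Thus the Euclidean space $\mathfrak m$ is unique up to
$\Ad H$. We construct three Markov pairs,
$$
\cZ_1(H)\rightleftarrows L^\infty(\hat V_1)\rightleftarrows
L^\infty(\fv_1^*)\rightleftarrows\cC_1(H) .
$$

\noindent{\it First pair.}
By Lemma \ref{abelian}, $\cZ_1(H)$ is the direct integral of the algebras
$\cZ_1(H^\psi)$, and so contains $L^\infty(\hat V_1)$. Let $2r$ be the
supremum of the radii at most $1$ of the balls on which
$\exp:\mathfrak m\to H/V$ is an embedding. For $j\geq1$, let
$f_j\in L_1^2(H^\psi)$ be the unit vector proportional to the function equal
to $\bar u$ at $u\exp X$, for $u\in\T$ and $X\in\mathfrak m$ with
$|X|\leq r/j$, and to zero elsewhere. (The group $H^\psi$ is unimodular, so
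we may identify half-densities with functions.) Set
$$
\tau_\psi(z)=\sum_{j\geq1}2^{-j}\langle zf_j,f_j\rangle,
\qquad z\in\cZ_1(H^\psi) .
$$
Suitable multiples of the $f_j$ form an approximate identity, so their left
translates span a dense subspace. A central element which kills every $f_j$
is therefore zero, and the normal state $\tau_\psi$ is faithful. It does not
depend on $\mathfrak m$, because an inner automorphism is the product of a
left and a right translation, which commute with the center. The states
$\tau_\psi$ define a Markov operator $\cZ_1(H)\to L^\infty(\hat V_1)$.

\smallskip\noindent{\it Second pair.}
The group $V/\T$ is the product of a vector group and a torus. The Euclidean
affine space $\fv_1^*$ is therefore canonically an orthogonal product
$P\times Q$ in which $\hat V_1=P\times\Lambda$, where $\Lambda$ is a
translate of a lattice in $Q$. We define
$$
f\mapsto
\frac{\int_Q e^{-|q-m|^2}f(p,q)\,dq}{\int_Q e^{-|q-m|^2}\,dq},
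\qquad
f\mapsto
\frac{\sum_{m\in\Lambda}e^{-|q-m|^2}f(p,m)}
{\sum_{m\in\Lambda}e^{-|q-m|^2}} .
$$
These are Markov operators, and they commute with all the affine isometries
which preserve $\hat V_1$.

\smallskip\noindent{\it Third pair.}
The algebra $\cC_1(H)$ contains $L^\infty(\fv_1^*)$. In the other direction,
we write $\fh_1^*=\fv_1^*\times\mathfrak m^*$ and integrate against the
standard Gaussian measure of $\mathfrak m^*$. On invariant functions, the
result does not depend on $\mathfrak m$.
\end{proof}

\subsection{The induction}

To obtain the inner product required by Proposition \ref{reductive}, we keep
track of the adjoint representation of the group from which we started.

\begin{definition}
A finite-dimensional real representation $\rho$ of $\bar H$ is {\em
admissible} if the identity component of its kernel is solvable and
$1$-connected.
\end{definition}

Recall that the connected Lie subgroups of a $1$-connected solvable group are
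closed and $1$-connected, and that its quotients by connected normal
subgroups are $1$-connected. In particular, admissibility is preserved by
restriction to closed subgroups.

\begin{lemma}\label{unipotent}
If $\rho$ is admissible, every closed connected subgroup $U$ of $\bar H$ which
acts unipotently is solvable and $1$-connected.
\end{lemma}

\begin{proof}
The connected unipotent group $\rho(U)$ is nilpotent and $1$-connected. Hence
$U\cap\ker\rho$ is connected. It is then solvable and $1$-connected, and so
is $U$.
\end{proof}

\begin{proposition}\label{induction}
For every twisted group $H$ with an admissible representation $\rho$, there
is a Markov pair between $\cZ_1(H)$ and $\cC_1(H)$, natural under
isomorphisms of $(H,\rho)$ and measurable in Borel families. If $\bar H$ is
exponential, it consists of mutually inverse isomorphisms.
\end{proposition}

\begin{proof}
We argue by induction on $\dim H$; for measurability, see the Appendix. Let
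$W$ be the space of $\rho$. Let $U$ be the largest connected normal subgroup
of $\bar H^0$ which acts unipotently. It is the identity component of the
kernel of the action of $\bar H^0$ on the composition factors of $W$, and it
is normal in $\bar H$.

Suppose that $U$ is trivial. The Lie algebra of $\bar H$ then acts faithfully
on the sum of the composition factors, so it is reductive. A central element
$X$ all of whose eigenvalues on $W$ vanish acts by zero on each factor, so
$X=0$. Therefore
$$
|X|^2=\sum_i|\lambda_i(X)|^2 ,
$$
where the $\lambda_i$ are the complex weights of the center on $W$, is a
natural inner product. We apply Proposition \ref{reductive}.

Suppose now that $U$ is not trivial. By Lemma \ref{unipotent}, the last
nontrivial term of its derived series is a closed vector group. Let
$N\subset H$ be its inverse image. There are two cases.

If the commutator form on $N/\T$ is nondegenerate, we apply Lemma
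\ref{heisenberg}, and the induction hypothesis to $H^\ell$ with the
restriction of $\rho$. Any two choices of $\ell$ are conjugate under $N$, and
inner automorphisms act trivially on $\cZ_1(H)$ and on $\cC_1(H)$. By
naturality, the resulting pair does not depend on $\ell$.

If the form is degenerate, let $V\subset N$ be the inverse image of its
radical. This is an abelian normal subgroup, and $V/\T$ is a nonzero vector
group. The subspaces of $W$ annihilated by the successive powers of
$\rho(\fv)$ form an $H$-invariant filtration of $W$. The associated graded
space is a representation of $H_\psi/V$, for each $\psi\in\hat V_1$. It is
admissible: the identity component of its kernel is $U'/(V/\T)$, where $U'$
is a closed connected subgroup of $\bar H$ acting unipotently on $W$, and
Lemma \ref{unipotent} applies. The induction hypothesis gives a Markov pair
for each $H^\psi$. By naturality, the direct integral of these pairs
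preserves the invariant sections, and Lemma \ref{abelian} gives the pair for
$H$.

Finally, let $\bar H$ be exponential. Then $H_\ell/\T\simeq H/N$ is
exponential. The nonzero weights of $\bar H$ on $\fv$ are roots of $\bar H$,
so the stabilizers $H_\psi$ are connected \cite[Chap.~I]{B}, and the groups
$H_\psi/V$ are exponential. It remains to consider the case of Proposition
\ref{reductive}, in which $\bar H$ is now a vector group. There $Q$ is a
point, each $H^\psi$ is a Heisenberg group, so that
$\cZ_1(H^\psi)=\mathbb C$, and the fibers of $\fh_1^*\to\fv_1^*$ are orbits.
All three pairs then consist of inverse isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{markov}]
First let $K$ be a Lie group, and let $T$ be the maximal torus of the center
of $K^0$. We apply Lemma \ref{abelian} to $H=K\times\T$ and $V=T\times\T$.
Here $\cZ_1(H)=\cZ(K)$ and $\fh^*_V=\fk^*_\Z$. For a character $\psi$ of $T$,
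the quotient of $H^\psi$ by $\T$ is $K_\psi/T$. Its adjoint representation on
$\fk$ is admissible, because the identity component of the kernel is the
quotient of the connected center of $K^0$ by $T$, which is a vector group.
Proposition \ref{induction} thus gives a natural Markov pair between $\cZ(K)$
and $\cC(K)$. If $K$ is exponential, then $T$ is trivial and the pair
consists of inverse isomorphisms.

For a Lie groupoid, we take the direct integral of the pairs of the isotropy
groups. By naturality it preserves the invariant sections, and we conclude by
Proposition \ref{centers}.
\end{proof}

\section{Inner and Hamiltonian cocycles}\label{cocycles}

\subsection{Dissipative flows}

Let $\theta$ be a continuous flow on an abelian von Neumann algebra
$\mathcal D$. We call $f\geq0$ {\em integrable} if $\int_\R\theta_b(f)\,db$
is bounded, and we denote by $p(\theta)$ the supremum of the supports of the
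integrable elements.

\begin{lemma}\label{flows}
(i) The projection $p(\theta)$ is the largest invariant projection $p$ for
which there is a self-adjoint $F$ affiliated with $p\mathcal D$ such that
$\theta_b(F)=F+b$ for all $b$.

\noindent(ii) If two flows $\theta$ and $\theta'$ are related by an
equivariant Markov pair, then $p(\theta)=1$ if and only if $p(\theta')=1$,
and $p(\theta)=0$ if and only if $p(\theta')=0$. Moreover, $\theta$ has an
invariant normal state if and only if $\theta'$ has one.
\end{lemma}

\begin{proof}
(i) Given $F$, the element $pe^{-F^2}$ is integrable and has support $p$.
Conversely, $p(\theta)$ is invariant and, by separability, it is the support
of one integrable element $f$. Realize $\theta$ as a measurable flow on a
measure space, with $\theta_b(f)(x)=f(x\cdot b)$. On the support of $f$, let
$-F(x)$ be the least median of the finite measure $f(x\cdot b)\,db$. Then
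$F(x\cdot b)=F(x)+b$.

(ii) An equivariant Markov operator $S$ preserves integrability, and it sends
nonzero positive elements to nonzero ones. If $f$ has support $1$, so has
$Sf$, since $Sf\geq\frac1nS(1_{\{f>1/n\}})$ and $S(1_{\{f>1/n\}})$ increases
to $1$. The composite of $S$ with an invariant normal state is an invariant
normal state.
\end{proof}

\subsection{The two flows of a cocycle}

Let $c$ be a smooth cocycle on $G$. Let $G_c=G\times\R$ be the action
groupoid over $M\times\R$ in which $(g,r)$ goes from $(s(g),r)$ to
$(t(g),r+c(g))$. The translations in $r$ are automorphisms of $G_c$. They
induce the {\em quantum flow} $\theta^{\rm q}$ on $\cZ(G_c)$, and the {\em
classical flow} $\theta^{\rm cl}$ on $\cC(G_c)$.

\begin{lemma}\label{quantum}
The group $\sigma^c$ is inner if and only if $p(\theta^{\rm q})=1$. It is
inner on some nonzero invariant summand of $W^*(G)$ if and only if
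$p(\theta^{\rm q})\neq0$.
\end{lemma}

\begin{proof}
On $L^2(G)\otimes L^2(\R)$, the algebra $W^*(G_c)$ is generated by
$W^*(G)\otimes1$ and by the unitaries $\lambda_a=e^{ia(r+c)}$. It is thus the
crossed product by $\sigma^c$. The translations give the dual action, with
$\theta_b(\lambda_a)=e^{iab}\lambda_a$, whose fixed algebra is $W^*(G)$
\cite[X.2]{T}.

Let $p$ be an invariant central projection of $W^*(G)$, and suppose that a
unitary group $u_a$ in $pW^*(G)$ implements $\sigma^c$ there. Then
$u_a^*\lambda_a=e^{iaF}$ is a unitary group in $p\cZ(G_c)$, and
$\theta_b(F)=F+b$. Conversely, let $p$ and $F$ be as in Lemma \ref{flows}(i).
Then $p$ and the $u_a=\lambda_ae^{-iaF}$ are fixed by the dual action. So $p$
is central in $W^*(G)$, and $u$ implements $\sigma^c$ on $pW^*(G)$.
\end{proof}

\begin{lemma}\label{classical}
The cocycle $c$ is measurably Hamiltonian if and only if
$p(\theta^{\rm cl})=1$. It is nowhere Hamiltonian if and only if
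$p(\theta^{\rm cl})=0$.
\end{lemma}

\begin{proof}
The isotropy group of $G_c$ at $(x,r)$ is $K_x\cap\ker c$, which contains
$T_x$. The maximal central torus of its identity component is normal in
$K_x^0$. A normal torus of a connected group is central, so this torus is
$T_x$. The integral part of the dual for $G_c$ is therefore
$A^*_\Z\times\R$. Let $\alpha$ be the derivative of $c$. The arrow $(g,r)$
carries $(\xi,r)$ to $(\eta,r+c(g))$ if and only if $g$ carries
$\xi+a\alpha$ to $\eta$ for some $a\in\R$.

Let $h$ be a Hamiltonian on $Y$. Let $\xi\in Y$ lie over $x$, and let
$\bar\xi$ and $\bar\alpha$ be the restrictions of $\xi$ and $\alpha$ to
$\fk_x$. By \eqref{cobound}, $c$ vanishes on the stabilizer of $\bar\xi$.
Hence $\bar\alpha=\ad_X^*\bar\xi$ for some $X\in\fk_x$. Then
$\alpha(X)=-\xi([X,X])=0$, and $\ad_X^*\bar\alpha=0$ because $\bar\alpha$ is
a character. So $\exp(aX)$ lies in $\ker c$ and carries $\xi$ to
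$\xi+a\alpha$. It follows that $Y$ and $h$ are invariant under translation by
multiples of $\alpha$. Thus
$$
F(\xi,r)=r-h(\xi)
$$
is constant on the orbits of $G_c$ in the invariant set $Y\times\R$, and
$\theta_b(F)=F+b$.

Conversely, let $p$ and $F$ be as in Lemma \ref{flows}(i). By Fubini's
theorem, $p$ is the indicator function of a set $Y\times\R$, and $F=r-h(\xi)$
almost everywhere on it. Both $Y$ and $h$ are pulled back from the bundle of
the $\fk_x^*$. The invariance of $p$ and $F$ says that $Y$ is almost
invariant and that $h(g\bar\xi)=h(\bar\xi)+c(g)$ almost everywhere. We apply
Lemma \ref{strict}, first to $1_Y$ and then to $h$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{inner}
Let $c$ be a smooth real cocycle on a Lie groupoid $G$.

\noindent(i) The group $\sigma^c$ is inner if and only if $c$ is measurably
Hamiltonian.

\noindent(ii) It is inner on no nonzero invariant summand of $W^*(G)$ if and
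only if $c$ is nowhere Hamiltonian.
\end{theorem}

\begin{proof}
Theorem \ref{markov}, applied to $G_c$, gives a Markov pair between
$\cZ(G_c)$ and $\cC(G_c)$. By naturality, it intertwines $\theta^{\rm q}$ and
$\theta^{\rm cl}$. The result follows from Lemmas \ref{flows}(ii),
\ref{quantum} and \ref{classical}.
\end{proof}

\section{The meaning of the modular classes}\label{morphisms}

\subsection{The modular class of a morphism}

Let $\Phi:G\to G'$ be a morphism of Lie groupoids, not necessarily
base-preserving. The cocycle
$$
c_\Phi=c_G-c_{G'}\circ\Phi
$$
integrates the class $\Mod\Phi$ of \cite{KLW}. Changing the densities changes
it by the coboundary of a smooth function on $M$, which does not affect the
properties of Definition \ref{hamiltonian}. We call
$\sigma^{c_{G'}\circ\Phi}$ the {\em pull-back of the modular group} of $G'$.

\begin{theorem}\label{morphism}
The pull-back of the modular group of $G'$ is the modular group of an n.f.s.\
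weight on $W^*(G)$ if and only if $c_\Phi$ is measurably Hamiltonian.
\end{theorem}

\begin{proof}
Set $\sigma=\sigma^{c_G}$ and $\beta=\sigma^{-c_\Phi}$. These groups commute,
the pull-back is $\beta_a\sigma_a$, and $\sigma$ fixes the center. By Connes'
cocycle theorem and its converse \cite[VIII.3]{T}, the pull-back is a modular
group if and only if $\beta_a=\Ad u_a$ for a continuous family of unitaries
with $u_{a+b}=u_a\sigma_a(u_b)$. In view of Theorem \ref{inner}, it suffices
to show that this holds if and only if $\beta$ is inner.

Let $w$ be either such a cocycle or a unitary group implementing $\beta$.
Since $\sigma$ and $\beta$ commute, $z(a,b)=\sigma_a(w_b)w_b^*$ is central.
It is multiplicative in $a$. It is also multiplicative in $b$, since in both
cases $w_{b+b'}$ and $w_bw_{b'}$ differ by a central factor. By continuity,
$z(a,b)=e^{iabD}$ for a self-adjoint $D$ affiliated with the center. If $w$
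is a group, then $e^{ia^2D/2}w_a$ is a cocycle. If $w$ is a cocycle, then
$e^{-ia^2D/2}w_a$ is a group.
\end{proof}

Suppose now that $G'$ is Hausdorff, and that $\Phi$ is the inclusion of a
closed Lie subgroupoid with the same base. Then $G$ acts freely and properly
on $G$ and on $G'$. Choosing Borel sections of the two quotient maps, we see
that its diagonal representation on $L^2(G\times_MG')$, where the fibered
product is taken over the targets, is an amplification both of $L^2(G)$ and
of $L^2(G')$. The left translations therefore embed $W^*(G)$ in $W^*(G')$.

\begin{corollary}\label{ovw}
In this situation, the Plancherel weight of $G'$ can be written as
$\varphi\circ\mathcal E$, with $\varphi$ an n.f.s.\ weight on $W^*(G)$ and
$\mathcal E$ an n.f.s.\ operator-valued weight from $W^*(G')$ to $W^*(G)$, if
and only if $c_\Phi$ is measurably Hamiltonian.
\end{corollary}

\begin{proof}
By Haagerup's theorem \cite{Hg}, such an $\mathcal E$ exists for a given
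$\varphi$ if and only if the modular group of $\varphi_{G'}$ restricts to
that of $\varphi$. This restriction is $\sigma^{c_{G'}\circ\Phi}$.
\end{proof}

\subsection{Type and flow of weights}

For $c=c_G$, the flow $\theta^{\rm q}$ is the flow of weights of $W^*(G)$
\cite{CT}. We call $\theta^{\rm cl}$ the {\em classical flow of weights}.

\begin{theorem}\label{type}
Let $G$ be a Lie groupoid.

\noindent(i) The algebra $W^*(G)$ is semifinite if and only if $c_G$ is
measurably Hamiltonian.

\noindent(ii) It is of type III if and only if $c_G$ is nowhere Hamiltonian.

\noindent(iii) Its flow of weights has an invariant normal state if and only
if the classical flow of weights has one.

\noindent(iv) If almost every isotropy group is exponential, the two flows of
weights are isomorphic.
\end{theorem}

\begin{proof}
A von Neumann algebra is semifinite if and only if its modular group is inner
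\cite[VIII.3]{T}, and it is of type III if and only if it has no nonzero
semifinite summand. Thus (i) and (ii) follow from Theorem \ref{inner}, and
(iii) from Theorem \ref{markov} and Lemma \ref{flows}(ii). The kernel of a
real character of an exponential group is exponential, so (iv) follows from
the last statement of Theorem \ref{markov}, applied to $G_{c_G}$.
\end{proof}

In particular, let $G$ be source-connected, and suppose that almost every
$T_x$ is trivial. Whether $W^*(G)$ is semifinite, and whether it is of type
III, then depend only on the Poisson manifold $A^*$.

For a Lie group $K$, the modular cocycle is, up to sign, the logarithm of the
Jacobian of the coadjoint action on $\fk^*_\Z$. We obtain the following
criterion, in which $K$ may have infinitely many components.

\begin{corollary}\label{liegroup}
The regular representation of a Lie group $K$ is semifinite if and only if
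$\fk^*_\Z$ has a $K$-invariant $\sigma$-finite measure in the Lebesgue class.
It is of type III if and only if $\fk^*_\Z$ has no nonzero absolutely
continuous $K$-invariant $\sigma$-finite measure.
\end{corollary}

\begin{remark}
This recovers the theorem of Dixmier and Pukanszky for connected Lie groups.
Let $\mathfrak t$ be the Lie algebra of the maximal central torus. The
component of $\fk^*_\Z$ over a character $m$ is $(\fk/\mathfrak t)^*$ if
$m=0$, and otherwise a hyperplane of $(\fk/\ker m)^*$ which misses the
origin. By \cite{DDV}, the dual of any Lie algebra carries a nonzero rational
function which is semi-invariant of weight $\operatorname{tr}\ad$. Passing to
leading terms, we can take it to be homogeneous. It is then finite and
nonzero almost everywhere on the component, and the logarithm of its absolute
value is, up to sign, a Hamiltonian for $c_K$.
\end{remark}

\section{Examples}\label{examples}

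\subsection{The inclusion of a periodic orbit}

Consider the counter-example of \cite{KLW} to the vanishing of the modular
class of pull-back morphisms. Here $G'$ is the action groupoid of the flow of
$\partial_\theta+x\partial_x$ on the cylinder, and $G$ is its restriction to
the circle $x=0$. The cocycle $c_\Phi$ is, up to sign, the time of the flow.
It does not vanish on the isotropy groups $2\pi\Z$, so it is nowhere
Hamiltonian. Accordingly, the pull-back of the modular group of $G'$ rotates
the center $L^\infty(\T)$ of $W^*(G)$, and it is not a modular group.

\subsection{The integrality condition is necessary}

Let $\Gamma=SL_2(\Z)$ act on $T=\R^2/\Z^2$ and on the projective line
$M=\mathbb P(\R^2)$. Let $G=(\Gamma\ltimes T)\ltimes M$, where $T$ acts
trivially on $M$. Then $A^*=M\times(\R^2)^*$. If $u$ is a unit vector on the
line $x\in M$, the function $\log\langle\xi,u\rangle^2$ satisfies
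\eqref{cobound}, up to sign, for the modular cocycle on an invariant conull
subset of $A^*$.

However, $M\times\{0\}$ is not a null set of $A^*_\Z$. A Hamiltonian on a
non-null part of it would give a nonconstant $\Gamma$-invariant measurable
function on $\R^2$, on which $\Gamma$ is ergodic. Thus $W^*(G)$ is not
semifinite, and $A^*_\Z$ cannot be replaced by $A^*$ in Theorem \ref{inner}.

\subsection{Flows of weights which are not isomorphic}

Let $\Gamma$ be the group of the maps $x\mapsto2^nx+b$ of $\R$, with
$n\in\Z$ and $b\in\Z[\frac12]$. Let it act on $\Z^2$ by the matrices
$\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$, and let
$G=(\Gamma\ltimes\Z^2)\ltimes\R$. The modular cocycle is $\pm n\log2$, almost
every isotropy group is $\Z^2$, and the dyadic translations are ergodic on
$\R$.

The classical flow of weights is therefore the rotation of $\R/(\log2)\Z$, as
for a factor of type III$_{1/2}$. By Proposition \ref{centers}, the quantum
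flow is the suspension of the map $(y_1,y_2)\mapsto(y_1,y_1+y_2)$ of the dual
torus, almost all of whose ergodic components are irrational rotations. So
$W^*(G)$ is a direct integral of factors of type III$_0$, and part (iv) of
Theorem \ref{type} does not hold for arbitrary isotropy.

\section{Appendix: Borel families of Lie groups}

A {\em Borel family of Lie groups} over a standard Borel space $X$ is a
standard Borel space over $X$ whose fibers are Lie groups, such that
\begin{itemize}
\item the group operations are Borel,
\item the Lie algebras form a Borel vector bundle, with a Borel exponential
map,
\item some sequence of Borel sections is dense in every fiber.
\end{itemize}
The translates of the exponential charts by these sections form a countable
atlas of each fiber which is Borel in the parameter. The spaces $L^2$, and
the translations on them, are therefore measurable fields, and so are the
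group algebras and their centers. The same holds for the spaces $L^\infty$ on
the duals, and for the fixed algebras, which are determined by the dense
sequence of sections.

The theorem of Arsenin and Kunugui \cite[18.18]{Ke} states that a Borel set
with $\sigma$-compact fibers has a Borel projection and a Borel section over
it. Applied in each chart, it shows that a Borel set whose fibers are closed
subgroups has a dense sequence of Borel sections. The Lie algebra of such a
subgroup is the set of all $X$ for which $\exp(qX)$ belongs to it for every
rational $q$, so these Lie algebras form a Borel subbundle. Hence the
isotropy groups of a Lie groupoid form a Borel family, as do the stabilizers,
kernels and centers used above. The identity components, and the subgroups
generated by Borel bundles of subalgebras, are countable unions of images of
products of exponentials, and so are Borel by the same theorem. Quotients by
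closed normal subgroups, and the double covers of Lemma \ref{heisenberg}, are
again Borel families, by Borel choice of coset representatives and of
symplectic bases.

In a connected abelian group, the kernel of the exponential map determines
the maximal torus and the characters by linear conditions. Thus $A^*_\Z$ is a
Borel set, and so is the set of pairs $(x,\psi)$ over which the induction
hypothesis is applied in Proposition \ref{induction}. The ideals, filtrations
and inner products of Section \ref{groups} are semialgebraic functions of the
structure constants and of the derivative of $\rho$. The choices of $\ell$
and of $\mathfrak m$, on which the result does not depend, range over
nonempty semialgebraic sets, and so can be made Borel.

We can therefore partition $X$ into countably many Borel sets on each of
which the dimensions are constant and the same case of the induction occurs.
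On each of them, the operators are composed of Fourier transforms, the
unitary equivalences of Lemma \ref{heisenberg}, compressions to $L_1^2(H^0)$,
vector states, Gaussian integrals and sums, and direct integrals of the
operators already constructed. Each of these preserves measurable sections.
This proves the measurability asserted in Proposition \ref{induction}.

\begin{thebibliography}{99}

\bibitem{B} P. Bernat, N. Conze, M. Duflo, M. L\'evy-Nahas, M. Ra\"{\i}s,
P. Renouard and M. Vergne, {\it Repr\'esentations des groupes de Lie
r\'esolubles}, Dunod, 1972.

\bibitem{Co} A. Connes, Sur la th\'eorie non commutative de l'int\'egration,
Lecture Notes in Math. 725, Springer, 1979, 19--143.

\bibitem{CT} A. Connes and M. Takesaki, The flow of weights on factors of
type III, {\it T\^ohoku Math. J.} 29 (1977), 473--575.

\bibitem{CDW} A. Coste, P. Dazord and A. Weinstein, Groupo\"{\i}des
symplectiques, {\it Publ. D\'ep. Math. Univ. Claude Bernard Lyon} 2/A (1987),
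1--62.

\bibitem{Di} J. Dixmier, Sur la repr\'esentation r\'eguli\`ere d'un groupe
localement compact connexe, {\it Ann. Sci. \'Ecole Norm. Sup.} 2 (1969),
423--436.

\bibitem{DDV} J. Dixmier, M. Duflo and M. Vergne, Sur la repr\'esentation
coadjointe d'une alg\`ebre de Lie, {\it Compositio Math.} 29 (1974),
309--323.

\bibitem{Du} M. Duflo, Th\'eorie de Mackey pour les groupes de Lie
alg\'ebriques, {\it Acta Math.} 149 (1982), 153--213.

\bibitem{DR} M. Duflo and M. Ra\"{\i}s, Sur l'analyse harmonique sur les
groupes de Lie r\'esolubles, {\it Ann. Sci. \'Ecole Norm. Sup.} 9 (1976),
107--144.

\bibitem{ELW} S. Evens, J.-H. Lu and A. Weinstein, Transverse measures, the
modular class and a cohomology pairing for Lie algebroids, {\it Quart. J.
Math.} 50 (1999), 417--436.

\bibitem{Fo} G. B. Folland, {\it Harmonic Analysis in Phase Space}, Princeton
Univ. Press, 1989.

\bibitem{Hg} U. Haagerup, Operator valued weights in von Neumann algebras I,
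II, {\it J. Funct. Anal.} 32 (1979), 175--206, and 33 (1979), 339--361.

\bibitem{Ha} P. Hahn, The regular representations of measure groupoids,
{\it Trans. Amer. Math. Soc.} 242 (1978), 35--72.

\bibitem{Ke} A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer,
1995.

\bibitem{KLW} Y. Kosmann-Schwarzbach, C. Laurent-Gengoux and A. Weinstein,
Modular classes of Lie algebroid morphisms, {\it Transform. Groups} 13
(2008), 727--755.

\bibitem{LR} N. P. Landsman and B. Ramazan, Quantization of Poisson algebras
associated to Lie algebroids, {\it Contemp. Math.} 282 (2001), 159--192.

\bibitem{Ma} G. W. Mackey, Unitary representations of group extensions I,
{\it Acta Math.} 99 (1958), 265--311.

\bibitem{NW} N. Neumaier and S. Waldmann, Deformation quantization of Poisson
structures associated to Lie algebroids, {\it SIGMA} 5 (2009), 074.

\bibitem{P} L. Pukanszky, Unitary representations of solvable Lie groups,
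{\it Ann. Sci. \'Ecole Norm. Sup.} 4 (1971), 457--608.

\bibitem{Su} C. E. Sutherland, Type analysis of the regular representation of
a nonunimodular group, {\it Pacific J. Math.} 79 (1978), 225--250.

\bibitem{T} M. Takesaki, {\it Theory of Operator Algebras I, II}, Springer,
1979 and 2003.

\bibitem{W} A. Weinstein, The modular automorphism group of a Poisson
manifold, {\it J. Geom. Phys.} 23 (1997), 379--394.

\end{thebibliography}
\end{document}
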